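\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[From the Stochastic Six-Vertex Model to the ASEP]{A Short Proof That the Stochastic Six-Vertex Model Converges to the ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aggarwal's theorem that the stochastic six-vertex model, with arbitrary initial data, degenerates along the diagonal to the asymmetric simple exclusion process. We sample the vertex model exactly from the Poisson clocks of the exclusion process. Almost surely, a given particle at a given time then has the same position in both models once the scaling parameter is small enough. No truncated models or probability estimates are needed.
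\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

The \emph{asymmetric simple exclusion process} (ASEP) is often studied as a limit of the \emph{stochastic six-vertex model} of Gwa and Spohn \cite{GS}. Borodin, Corwin, and Gorin \cite{BCG} predicted this limit, in which paths turn at almost every vertex and are observed near the main diagonal. Aggarwal \cite[Theorem 3]{A} proved it for arbitrary initial data, and it was then applied to the current fluctuations of the ASEP in \cite{AStat, ABPhase}.

The difficulty is that there may be infinitely many particles. The proof in \cite{A} compares the \emph{time graph} of the ASEP, due to Harris \cite{H1, H2}, with a second time graph that records the jumps of six-vertex particles. Those jumps have unbounded length, so confining them requires an estimate that is uniform in the scaling parameter \cite[Lemma 10]{A}. Both models are then truncated, the truncations are compared through a third auxiliary process outside four exceptional events, and two limits are interchanged. Later, Aggarwal and Borodin \cite{ABColor} obtained in an appendix an effective rate of convergence for the colored models; see also the resulting coupling in \cite[Lemma 5.2]{ACH}. That result gives more than is proved here, and it draws on quantitative input such as a bound on the speed at which discrepancies between two ASEPs spread.

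This note proves Aggarwal's theorem without any estimate. We attach the randomness to vertices rather than to particles. A vertex acts on just two neighboring sites, as a ring of an ASEP clock does, so its outcome can be read from the ASEP clocks during a short time window. A bond whose clocks do not ring is then a barrier for the ASEP and for all of the vertex models at once. Between two barriers there are finitely many rings, and when the windows are short enough, both models perform these rings in the same order.

The ingredients are known. The barriers are Harris's, and their use in this problem comes from \cite{A}. Viewing a vertex as a two-site exclusion update goes back at least to Kandel, Domany, and Nienhuis \cite{KDN}. Our Lemma \ref{sweep} is a pathwise form of the operator factorizations of Bufetov \cite[Section 3.4]{B} and of Drillick and Haunschmid-Sibitz \cite[Proposition 2.4]{DH}. The two models were coupled before in \cite{ABColor, ACH}. Our contribution is to arrange these ideas so that the convergence holds for a fixed realization of the clocks. The argument is self-contained.

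Section \ref{Results} gives the definitions and statements. Section \ref{Offset} rewrites the vertex model as a sequence of two-site updates, Section \ref{TimeGraphs} reads these updates from the clocks, and Section \ref{Proof} takes the limit.

\section{Results}
\label{Results}

Throughout, we fix real numbers $L, R \ge 0$ and \emph{initial data} $\varphi = \big( \varphi_j^{(x)}, \varphi_j^{(y)} \big)_{j \ge 1}$, which is a random sequence in $\{0, 1\}^2$ with an arbitrary law. The randomness driving each model is independent of $\varphi$.

\subsection{The Asymmetric Simple Exclusion Process}
\label{Exclusion}

At time $0$, a site $j \ge 1$ holds a particle if $\varphi_j^{(x)} = 1$, a site $j \le 0$ holds a particle if $\varphi_{1 - j}^{(y)} = 1$, and the other sites of $\mathbb{Z}$ are empty. Each particle tries to step left at rate $L$ and right at rate $R$, and it succeeds when the target site is empty. The construction is recalled in Section \ref{Harris}.

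Particles keep their order. We denote their positions by $\cdots < X_{-1} (t) < X_0 (t) < X_1 (t) < \cdots$, with tags chosen so that $X_{-1} (0) \le 0 < X_0 (0)$.

\subsection{The Stochastic Six-Vertex Model}
\label{Vertex}

For $\delta_1, \delta_2 \in [0, 1)$, the model $\mathcal{P} (\delta_1, \delta_2)$ is a random family of edge-disjoint up-right paths in $\mathbb{Z}_{> 0}^2$. A path enters $(j, 1)$ from below when $\varphi_j^{(x)} = 1$, and a path enters $(1, j)$ from the left when $\varphi_j^{(y)} = 1$. The paths are continued through the vertices $(x, y)$ in order of increasing $x + y$, with an independent choice at each vertex.

\begin{itemize}
\item A path arriving alone from below goes straight with probability $\delta_1$, and otherwise turns right.
\item A path arriving alone from the left goes straight with probability $\delta_2$, and otherwise turns up.
\item If two paths arrive, both outgoing edges are used. We regard both paths as turning, so that paths never cross.
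\end{itemize}

Tag the paths entering from below by $0, 1, 2, \ldots$ from left to right, and those entering from the left by $-1, -2, \ldots$ from bottom to top. For an integer $n \ge 0$, let $p_i (n)$ be the column in which path $i$ enters row $n + 1$ from below. The \emph{offset position} of particle $i$ is
\[
q_i (n) = p_i (n) - n.
\]

Two conventions make these quantities defined for all $i$ and $n$. First, if path $i$ enters the quadrant from the left in row $y$, we set $q_i (n) = 1 - y$ for $0 \le n < y$. This choice does not affect the limits below, in which $n$ tends to infinity. Second, if finitely many paths enter through one of the axes, then some tags are unused, and they are the same in both models. For an unused tag we set $X_i = q_i = + \infty$ if $i \ge 0$, and $X_i = q_i = - \infty$ if $i < 0$. In both cases we put $p_i (n) = q_i (n) + n$.

\subsection{Convergence Results}
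\label{Convergence}

For $\varepsilon > 0$ with $\varepsilon (L + R) < 1$, a superscript $\varepsilon$ refers to the model $\mathcal{P} (\varepsilon L, \varepsilon R)$. Theorem 3 of \cite{A} is the limit \eqref{law} below, for finite $S$.

\begin{thm}
\label{main}
The ASEP and the models $\mathcal{P} (\varepsilon L, \varepsilon R)$, all with initial data $\varphi$, can be realized on one probability space so that, for each $i \in \mathbb{Z}$ and $t > 0$, almost surely
\begin{equation}
\label{equal}
q_i^{\varepsilon} \big( \lfloor \varepsilon^{-1} t \rfloor \big) = X_i (t) \qquad \text{for all sufficiently small $\varepsilon$.}
\end{equation}
Consequently, for any integers $i_1, \ldots, i_k$, any times $t_1, \ldots, t_k > 0$, and any set $S \subseteq \mathbb{Z}$,
\begin{equation}
\label{law}
\lim_{\varepsilon \to 0} \mathbb{P} \Big[ q_{i_1}^{\varepsilon} \big( \lfloor \varepsilon^{-1} t_1 \rfloor \big), \ldots, q_{i_k}^{\varepsilon} \big( \lfloor \varepsilon^{-1} t_k \rfloor \big) \in S \Big] = \mathbb{P} \big[ X_{i_1} (t_1), \ldots, X_{i_k} (t_k) \in S \big].
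\end{equation}
\end{thm}

The convergence of currents \cite[Corollary 4]{A} also follows. For integers $x$ and $z, n \ge 1$, the \emph{current} of the ASEP and the \emph{height function} of the vertex model are
\begin{align*}
J_t (x) & = \# \{ i < 0 : X_i (t) > x \} - \# \{ i \ge 0 : X_i (t) \le x \}, \\
\mathfrak{H} (z, n) & = \# \{ i < 0 : p_i (n) > z \} - \# \{ i \ge 0 : p_i (n) \le z \}.
\end{align*}

\begin{cor}
\label{current}
Fix $x \in \mathbb{Z}$, $r \in \mathbb{R}$, and $t > 0$, and write $n = \lfloor \varepsilon^{-1} t \rfloor$. Then
\[
\lim_{\varepsilon \to 0} \mathbb{P} \big[ \mathfrak{H}^{\varepsilon} (x + n, n) \ge r \big] = \mathbb{P} \big[ J_t (x) \ge r \big].
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{current} Assuming Theorem \ref{main}]
We may replace $r$ by $\lceil r \rceil$. Since the particles are ordered, the two events are $\{ q_{-r}^{\varepsilon} (n) > x \}$ and $\{ X_{-r} (t) > x \}$. Now apply \eqref{equal} and bounded convergence.
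\end{proof}

\section{The Offset Model as a Sequence of Two-Site Updates}
\label{Offset}

For $b \in \mathbb{Z}$, we call the pair of sites $\{ b, b + 1 \}$ \emph{bond $b$}. To \emph{apply the arrow $\rightarrow$} to bond $b$ is to move a particle from $b$ to $b + 1$ if $b$ is occupied and $b + 1$ is empty, and to do nothing otherwise. Applying the arrow $\leftarrow$ is the same operation with $b$ and $b + 1$ exchanged.

Suppose that each vertex of $\mathbb{Z}_{> 0}^2$ is marked $\rightarrow$, marked $\leftarrow$, or unmarked. The marks and $\varphi$ determine a family of paths by the following rule.
\begin{quote}
A path goes straight if it arrives alone from the left at a vertex marked $\rightarrow$, or alone from below at a vertex marked $\leftarrow$. In every other case it turns.
\end{quote}
We assume that every row contains infinitely many unmarked vertices, so that no path stays in one row forever.

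\begin{lem}
\label{sweep}
The offset positions of these paths satisfy $q (0) = X (0)$. For $n \ge 1$, the tagged configuration $q (n)$ is obtained from $q (n - 1)$ by applying the mark of $(x, n)$, if there is one, to bond $x - n$, successively for $x = 1, 2, \ldots$.
\end{lem}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[>=stealth, scale=.85]
\draw[->, thick, rounded corners=7pt] (-6.3, 2) -- (-5, 2) -- (-5, 3.3);
\draw[->, thick, rounded corners=7pt] (-5, .7) -- (-5, 2) -- (-3.7, 2);
\fill[gray] (-5, 2) circle (.05);
\node[left] at (-6.3, 2) {$b$};
\node[above] at (-5, 3.3) {$b$};
\node[below] at (-5, .7) {$b + 1$};
\node[right] at (-3.7, 2) {$b + 1$};

\draw[->, thick, rounded corners=7pt] (1, .2) -- (1, 1) -- (2, 1) -- (2, 2) -- (3, 2) -- (3, 3) -- (3.8, 3);
\draw[->, thick, rounded corners=7pt] (2, .2) -- (2, 1) -- (3, 1) -- (3, 2) -- (3.8, 2);
\draw[->, thick, rounded corners=7pt] (3, .2) -- (3, 1) -- (3.8, 1);
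\draw[->, thick, rounded corners=7pt] (.2, 1) -- (1, 1) -- (1, 2) -- (2, 2) -- (2, 3) -- (3, 3) -- (3, 3.8);
\draw[->, thick, rounded corners=7pt] (.2, 2) -- (1, 2) -- (1, 3) -- (2, 3) -- (2, 3.8);
\draw[->, thick, rounded corners=7pt] (.2, 3) -- (1, 3) -- (1, 3.8);
\foreach \x in {1, 2, 3} {
  \node[below] at (\x, .2) {$\x$};
  \foreach \y in {1, 2, 3} { \fill[gray] (\x, \y) circle (.05); }
}
\node[left] at (.2, 1) {$0$};
\node[left] at (.2, 2) {$-1$};
\node[left] at (.2, 3) {$-2$};
\end{tikzpicture}
\end{center}
\caption{\label{labels} Left: the edge labels at a vertex $(x, y)$ with $x - y = b$. Right: the edges with a given label form a staircase, which plays the role of one site of $\mathbb{Z}$.}
\end{figure}

\begin{proof}
Label the edge entering $(x, y)$ from the left by $x - y$, and the edge entering it from below by $x - y + 1$. At a vertex with $x - y = b$, the left and top edges then have label $b$, and the bottom and right edges have label $b + 1$; see Figure \ref{labels}.

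Starting from their boundary edges, draw the paths one vertex at a time, row by row and from left to right within each row. Define the \emph{position} of a path to be the label of its last drawn edge. The boundary edge below $(j, 1)$ has label $j$, and the one to the left of $(1, j)$ has label $1 - j$, so the initial positions are $X (0)$. The edge entering $(p, n + 1)$ from below has label $p - n$, so the positions after $n$ rows are $q (n)$. By our convention, this includes the paths that start above row $n$.

Consider the moment just before $(x, n)$ is treated, and put $b = x - n$. Each path ends in one of the following edges:
\begin{itemize}
\item a left boundary edge above row $n$, with label at most $-n \le b - 1$;
\item the top edge of some $(x', n)$ with $x' < x$, with label at most $b - 1$;
\item the left or bottom edge of $(x, n)$, with label $b$ or $b + 1$ respectively;
\item the bottom edge of some $(x', n)$ with $x' > x$, with label at least $b + 2$.
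\end{itemize}
Thus position $b$ is occupied exactly when a path arrives at $(x, n)$ from the left, and position $b + 1$ exactly when one arrives from below. A path that turns keeps its position. A path that goes straight moves from $b$ to $b + 1$ if it came from the left, and from $b + 1$ to $b$ if it came from below. So the rule at $(x, n)$ is precisely the application of its mark to bond $b$.
\end{proof}

\section{Time Graphs}
\label{TimeGraphs}

\subsection{The Time Graph of the ASEP}
\label{Harris}

We recall Harris's construction, which is also the definition of the ASEP used in \cite{A}. On every bond, arrows $\rightarrow$ and $\leftarrow$ occur at the times of Poisson processes on $(0, \infty)$ of rates $R$ and $L$, respectively. These processes are independent of each other and of $\varphi$, and together they form the \emph{time graph}. Almost surely, no two arrows are simultaneous, and each bond has finitely many arrows in any bounded time interval.

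Call a bond \emph{$T$-idle} if it has no arrow during $(0, T]$. Bonds are $T$-idle independently, each with probability $e^{-(L + R) T} > 0$. Hence, almost surely, there are infinitely many $T$-idle bonds in both directions, for every integer $T > 0$ and thus for every $T > 0$. These bonds cut $\mathbb{Z}$ into finite intervals. The ASEP up to time $T$ is obtained from $X (0)$ by applying the finitely many arrows within each interval in chronological order.

\subsection{Sampling the Vertex Model From the Same Time Graph}
\label{Coupling}

Since $\varepsilon (L + R) < 1$, there is a unique $h = h (\varepsilon) > 0$ with
\[
\int_0^h e^{-(L + R) s} \, ds = \varepsilon,
\]
and $h / \varepsilon \to 1$ as $\varepsilon \to 0$. \emph{Mark each vertex $(x, y) \in \mathbb{Z}_{> 0}^2$ with the first arrow on bond $x - y$ during the time window $\big( (y - 1) h, y h \big]$}, and leave it unmarked if there is none. Every $yh$-idle bond $b \ge 1 - y$ gives an unmarked vertex in row $y$. So, almost surely, Lemma \ref{sweep} applies for all $\varepsilon$ at once.

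Distinct vertices use different bonds or disjoint windows, so the marks are independent of each other and of $\varphi$. A vertex is marked $\rightarrow$ with probability $\int_0^h R e^{-(L + R) s} \, ds = \varepsilon R$, and likewise $\leftarrow$ with probability $\varepsilon L$. The paths arriving at $(x, y)$ depend only on $\varphi$ and on the marks of vertices with smaller coordinate sum. The rule of Section \ref{Offset} therefore samples exactly $\mathcal{P} (\varepsilon L, \varepsilon R)$ with initial data $\varphi$.

\section{Proof of Theorem \ref{main}}
\label{Proof}

We use the coupling of Section \ref{Coupling}. Fix $i \in \mathbb{Z}$ and $t > 0$. Fix also a realization of $\varphi$ and of the time graph that has the almost sure properties of Section \ref{Harris} and has no arrow at time $t$. If the tag $i$ is unused, then \eqref{equal} holds by convention. Otherwise, choose $(t + 1)$-idle bonds $a$ and $c$ with $a < X_i (0) \le c$.

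List the arrows on the bonds $a, a + 1, \ldots, c$ during $(0, t + 1]$. Let their times be $0 < s_1 < \cdots < s_m$ and their bonds be $b_1, \ldots, b_m$, so that $a < b_{\ell} < c$ for each $\ell$. This list may be empty, and it does not depend on $\varepsilon$. By Section \ref{Harris}, the position $X_i (t)$ is found by starting from the restriction of $X (0)$ to $(a, c]$ and applying, in order, the listed arrows with $s_{\ell} < t$.

Set $n = \lfloor \varepsilon^{-1} t \rfloor$, and let $y_{\ell} = \lceil s_{\ell} / h \rceil$ be the index of the window containing $s_{\ell}$. As $\varepsilon \to 0$, we have $n h \to t$ and $y_{\ell} h \to s_{\ell}$, and in particular $y_{\ell} \to \infty$. Since $t, s_1, \ldots, s_m$ are distinct, for all sufficiently small $\varepsilon$ and all $\ell$ we have
\begin{equation}
\label{small}
n h \le t + 1; \qquad y_1 < \cdots < y_m; \qquad b_{\ell} + y_{\ell} \ge 1; \qquad y_{\ell} \le n \iff s_{\ell} < t.
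\end{equation}

For such $\varepsilon$, consider the vertices $(x, y) \in \mathbb{Z}_{> 0}^2$ with $y \le n$ and $a \le x - y \le c$. By the first condition in \eqref{small}, their marks are read from listed arrows only. By the second, no window contains two listed arrows. By the third, each point $(b_{\ell} + y_{\ell}, y_{\ell})$ lies in the quadrant. So, by the fourth, the marked vertices among them are exactly the points $(b_{\ell} + y_{\ell}, y_{\ell})$ with $s_{\ell} < t$, each marked with the corresponding listed arrow.

Now use Lemma \ref{sweep} for rows $1, \ldots, n$. No arrow is applied to bond $a$ or bond $c$, so no particle enters or leaves $(a, c]$. The arrows applied within $(a, c]$ are the listed arrows with $s_{\ell} < t$, and they are applied in the listed order because $y_1 < \cdots < y_m$. Since $q^{\varepsilon} (0) = X (0)$, this is the same computation that produced $X_i (t)$. Hence $q_i^{\varepsilon} (n) = X_i (t)$, which is \eqref{equal}.

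Finally, apply \eqref{equal} to the pairs $(i_1, t_1), \ldots, (i_k, t_k)$. Almost surely, the indicators of the two events in \eqref{law} agree for all sufficiently small $\varepsilon$, and bounded convergence gives \eqref{law}. \qed

\end{document}
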